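\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\s{\sigma}
\def\g{\gamma}
\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\CJ{{\cal J}}
\def\CF{{\cal F}}
\def\OO{{\cal O}}
\def\gm{\mathfrak{m}}
\def\one{{\bf 1}}
\def\dd{{\rm d}}
\def\gr{{\rm gr}}
\def\dv{{\rm div}}
\def\Aut{{\rm Aut}}
\def\TAut{{\rm TAut}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\hP{\widehat{P}_n}

\begin{document}

\title{The divided Jacobians, the flux ascents and Anick's approximation theorem in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Anick proved in 1983 that, over a field of characteristic zero, every automorphism of a polynomial algebra is a limit of tame automorphisms in the power series topology. Kanel-Belov, Yu and Elishev asked whether this holds over an arbitrary field. We prove that it does. In fact, for $n\geq 3$ and a commutative ring $K$, the tame group is dense in $\Aut_K(K[x_1,\ldots ,x_n])$ iff $K$ is reduced. In positive characteristic the Jacobian condition does not describe the closure of the tame group. We find the equations that do, over every commutative ring: for $n\geq 3$, a tuple of power series $f_i=\sum f_{i,\alpha}x^\alpha$ with invertible linear part is a limit of tame automorphisms iff its {\em divided Jacobians}
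$$\CJ_b(f)=\sum_{\alpha_1+\cdots +\alpha_n=b}\frac{\det (\alpha_1,\ldots ,\alpha_n)}{\gcd (b_1,\ldots ,b_n)}\, f_{1,\alpha_1}\cdots f_{n,\alpha_n}$$
vanish for all vectors $b\neq (1,\ldots ,1)$ of positive integers. It is also proved that every polynomial automorphism over $\F_p$ with Jacobian $1$ lifts to an automorphism over $\Z /p^r\Z$ with Jacobian $1$, for all $r$.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The divided Jacobians and the group $\G$.
\item The flux and the flux ascents $T_N$.
\item The closure of the tame group and the dimensions of its jet groups.
\item The divided Jacobians of a polynomial automorphism.
\item Density of the tame group, interpolation and lifting.
\end{enumerate}
\end{abstract}


\section{Introduction}

All rings in this paper are commutative and have $1$, and $n\geq 2$. For a ring $K$, let $P_n=K[x_1,\ldots ,x_n]$, $\hP =K[[x_1,\ldots ,x_n]]$ and $\gm =(x_1,\ldots ,x_n)\subset \hP$. A $K$-endomorphism $\s$ is identified with the tuple $(\s (x_1),\ldots ,\s (x_n))$. An automorphism is {\em elementary} if it has the form $x_i\mapsto x_i+u$, where $u\in P_n$ does not involve $x_i$ (variables that are not mentioned are fixed). The {\em tame group} $\TAut_K(P_n)$ is generated by the elementary automorphisms and $\GL_n(K)$. A tuple $f=(f_1,\ldots ,f_n)\in \hP^{\, n}$ is a {\em limit of tame automorphisms} if for each $m$ there is $\tau \in \TAut_K(P_n)$ such that
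$$\tau (x_i)\equiv f_i \mod \gm^m,\;\; i=1,\ldots ,n.$$
The words `dense' and `closure' always refer to this topology.

{\bf The approximation problem}. Over a field, all automorphisms of $P_2$ are tame (Jung; van der Kulk \cite{vdK}). This fails for $P_3$, by Shestakov and Umirbaev \cite{SU} in characteristic zero and by Kuroda \cite{Kuroda} in characteristic $p\geq 7$. The general positive result is Anick's theorem \cite{Anick}: {\em over a field of characteristic zero, every endomorphism of $P_n$ whose Jacobian is a nonzero constant is a limit of tame automorphisms}. In particular, the tame group is dense in $\Aut_K(P_n)$. Furter \cite{Furter} extended this to approximation at several points of $\mathbb{C}^n$, and a new proof of Anick's theorem, again in characteristic zero, was given recently in \cite{DLM}.

Kanel-Belov, Yu and Elishev \cite[Section 3.2]{KYE} call an automorphism {\em nice} if it is a limit of tame ones, and they ask whether every automorphism over an arbitrary field is nice. We are not aware of an earlier answer for any $n\geq 3$ and any field of positive characteristic. The main result of the paper gives the answer in all cases.

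\begin{itemize}
\item (Theorem \ref{density}) {\em Over every field, $\TAut_K(P_n)$ is dense in $\Aut_K(P_n)$. For $n\geq 3$ and an arbitrary ring $K$, it is dense iff $K$ is reduced.}
\end{itemize}

{\bf The divided Jacobians}. Anick's argument has two halves: an automorphism has constant Jacobian, and a map with constant Jacobian can be corrected degree by degree using tame maps. In characteristic $p$ the second half is false, so more equations are needed.

Let $\one =(1,\ldots ,1)$, and call $b\in \N^n$ {\em positive} if all $b_i\geq 1$. Put $g(b)=\gcd (b_1,\ldots ,b_n)$. If $\alpha_1,\ldots ,\alpha_n\in \N^n$ have sum $b$, then $\det (\alpha_1,\ldots ,\alpha_n)=\det (b,\alpha_2,\ldots ,\alpha_n)$ is divisible by $g(b)$. Hence, for positive $b$ and $f_i=\sum_\alpha f_{i,\alpha}x^\alpha\in \hP$, the element
\begin{equation}\label{Jb}
\CJ_b(f):=\sum_{\alpha_1+\cdots +\alpha_n=b}\frac{\det (\alpha_1,\ldots ,\alpha_n)}{g(b)}\, f_{1,\alpha_1}\cdots f_{n,\alpha_n}\in K
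\end{equation}
is defined over any ring. We call it a {\em divided Jacobian} of $f$, because
\begin{equation}\label{Jsum}
\CJ (f):=\det \Big(\frac{\der f_i}{\der x_j}\Big)=\sum_{b\; {\rm positive}}g(b)\CJ_b(f)\, x^{b-\one}.
\end{equation}
The {\em divided Jacobian condition} on $f$ is
\begin{equation}\label{DJ}
\CJ_\one (f)\in K^*\;\;\; {\rm and}\;\;\; \CJ_b(f)=0\;\; \text{for all positive } b\neq \one .\tag{DJ}
\end{equation}
If $K$ has no $\Z$-torsion, it just says that $\CJ (f)\in K^*$. The density theorem is a combination of the next two results.

\begin{itemize}
\item (Theorem \ref{closure}) {\em Let $K$ be any ring and $n\geq 3$. A tuple $f\in \hP^{\, n}$ is a limit of tame automorphisms iff it satisfies} (\ref{DJ}).
\item (Theorem \ref{autDJ}) {\em If $K$ is reduced, then every automorphism of $P_n$ satisfies} (\ref{DJ}).
\end{itemize}

The first of them contains Anick's theorem for $n\geq 3$, and it shows that his statement also holds over $\Z$. The idea of dividing the Jacobian equations by integers before reducing them modulo $p$ is due to Maubach and Rauf \cite{MR}. They showed that automorphisms satisfy their equations assuming two lifting conjectures. For the generic tuple of power series, their ideal of equations is generated by the $\CJ_b$ (Corollary \ref{dim}), so for this ideal Theorem \ref{autDJ} removes the assumption. They also consider ideals attached to maps of bounded degree, about which we make no claim.

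{\bf The flux ascents}. The method of proof of Theorem \ref{closure} comes from Bavula's paper \cite{Bavula} on the Grassmann algebra. There the Jacobian is treated as a crossed homomorphism. The preimages of a chain of invariant subgroups form a chain of groups, the {\em Jacobian ascents}, and these groups are determined degree by degree with the help of elementary automorphisms and of automorphisms that rescale two variables in opposite directions.

We apply this scheme to a second crossed homomorphism $\CF$, the {\em flux}, which is defined on the kernel of the Jacobian and takes values in de Rham cohomology. Over $\Z [t]$, each homogeneous component of this cohomology is a torsion group. Let $T$ be the group of limits of tame automorphisms over $\Z [t]$ that are tangent to the identity. Its subgroups $T_N=\{ \s \in T\, |\, N\CF (\s )=0\}$ are the {\em flux ascents}.

\begin{itemize}
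\item (Theorem \ref{ascents}) {\em Let $n\geq 3$. A homogeneous vector field of positive degree is the leading term of an element of $T_N$ iff it is divergence free and its cohomology class is killed by $N$.}
\end{itemize}

The flux is classical in differential geometry. Over finite fields it was used recently by Bara\'nczuk and \'Slusarski \cite{BS}, who also report its use by Ma for formal automorphisms. It is proved in \cite{BS} that the Cartier operator can be iterated indefinitely on the flux of a {\em tame} automorphism with Jacobian $1$. This property is equivalent to (\ref{DJ}), see the end of Section \ref{AUT}. So \cite{BS} contains, for finite fields, the `only if' part of Theorem \ref{closure}. The new statements are its converse and Theorem \ref{autDJ}.

{\bf Lifting a valuation}. Theorem \ref{autDJ} is proved without any information on generators of $\Aut_K(P_n)$. Given an automorphism $(y_1,\ldots ,y_n)$ in characteristic $p$, we reach the valuation $-\deg_{y_1}$ by Zariski's sequence of blow-ups, starting from the coordinates $x_i$. We lift this sequence to the Witt vectors in such a way that the volume form stays monomial. Liftings of blow-ups to characteristic zero were used by Ishii \cite{Ishii} in the study of log discrepancies. Resolution of singularities is not needed.

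{\bf Interpolation and lifting}. The theorems above have the following consequences.

\begin{itemize}
\item (Corollary \ref{interp}) {\em Over an infinite field, every automorphism agrees with a tame one, to any given order, at any given finite set of rational points.}
\item (Corollary \ref{nil}) {\em Let $I$ be the nilradical of a ring $K$. Every polynomial automorphism over $K/I$ with Jacobian $1$ lifts to a polynomial automorphism over $K$ with Jacobian $1$.}
\end{itemize}


\section{The divided Jacobians and the group $\G$}\label{DIV}

In this section, $K$ is an arbitrary ring. We record the formal properties of the $\CJ_b$ and compute their linearizations. We write $e_1,\ldots ,e_n$ for the standard basis of $\Z^n$, $|b|=b_1+\cdots +b_n$ and $\der_i=\frac{\der}{\der x_i}$.

Formula (\ref{Jsum}) follows by multilinearity from
$$\CJ (x^{\alpha_1},\ldots ,x^{\alpha_n})=\det (\alpha_1,\ldots ,\alpha_n)\, x^{\alpha_1+\cdots +\alpha_n-\one}.$$

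\begin{lemma}\label{basic}
\begin{enumerate}
\item $\CJ_b(f)$ is a polynomial with integer coefficients in the $f_{i,\alpha}$ with $1\leq |\alpha |\leq |b|-n+1$, and $\CJ_\one (f)$ is the determinant of the linear part of $f$.
\item $\CJ_b(Af+a)=\det (A)\CJ_b(f)$ for all $A\in M_n(K)$ and $a\in K^n$.
\item Every limit of tame automorphisms satisfies {\rm (\ref{DJ})}.
\end{enumerate}
\end{lemma}

{\it Proof}. 1 and 2. A summand of (\ref{Jb}) is zero if some $\alpha_i=0$, and $\CJ_b$ is an alternating multilinear function of $f_1,\ldots ,f_n$. Both statements follow.

3. By statement 1, it is enough to consider a tame automorphism $\tau$. Write it as a product of elementary and linear automorphisms. Replace the coefficients of the factors by independent indeterminates over $\Z$, and invert the determinants of the linear factors. Then $\tau$ is a specialization of an automorphism $\tau_0$ over a domain $K_0$ of characteristic zero. Since $\CJ (\tau_0)\in K_0^*$, the automorphism $\tau_0$ satisfies (\ref{DJ}), by (\ref{Jsum}). Hence so does $\tau$. $\Box$

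{\bf Weights of vector fields}. A {\em weight} is a vector $b\in \N^n$ with at most one zero coordinate. Its {\em degree} is $|b|-n$. Put $\Lambda_b=\Z^n$ if $b$ is positive, and $\Lambda_b=\Z e_i$ if $b_i=0$. Every vector field $\sum h_i\der_i$, $h_i\in \hP$, is uniquely a (possibly infinite) sum over the weights of fields
$$\xi_{b,c}:=x^{b-\one}\sum_{i=1}^nc_ix_i\der_i,\;\;\; c\in \Lambda_b\otimes K.$$
So a field is homogeneous of degree $d$ iff all the $h_i$ are homogeneous of degree $d+1$. We have $\dv (\xi_{b,c})=(b\cdot c)x^{b-\one}$, which is zero if $b$ is not positive. Let
$$S_b:=\{ c\in \Lambda_b\, |\, b\cdot c=0\} .$$
If $b$ is not positive, then $S_b=\Lambda_b$. If $b$ is positive, then, since the vector $b/g(b)$ is primitive,
\begin{equation}\label{SbK}
S_b\otimes K=\{ c\in K^n\, |\, (b/g(b))\cdot c=0\} .
\end{equation}

{\bf The group $\G$ and symbols}. For $d\geq 1$, let $\G^d$ be the group of continuous $K$-automorphisms $\s$ of $\hP$ such that $\s (x_i)\equiv x_i \mod \gm^{d+1}$ for all $i$. These are normal subgroups of $\G :=\G^1$. If $\s \in \G^d$ and $h_i$ is the component of degree $d+1$ of $\s (x_i)$, then the field $\gr_d(\s ):=\sum h_i\der_i$ is called the {\em symbol} of $\s$ in degree $d$ (it may be zero). The operator $\s -1-\gr_d(\s )$ on $\hP$ raises degrees by more than $d$. This gives the following standard facts (cf. \cite{Anick}). The map $\gr_d$ is a homomorphism to the additive group of fields of degree $d$, its kernel is $\G^{d+1}$, and it commutes with conjugation by $\GL_n(K)$. For $\s \in \G^d$ and $\tau \in \G^e$,
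\begin{equation}\label{comm}
\s \tau \s^{-1}\tau^{-1}\in \G^{d+e},\;\;\; \gr_{d+e}(\s \tau \s^{-1}\tau^{-1})=[\gr_d(\s ),\gr_e(\tau )].
\end{equation}
Finally, $\CJ (\s )\equiv 1+\dv (\gr_d(\s ))\mod \gm^{d+1}$.

\begin{lemma}\label{linear}
Let $\s ,\tau \in \G$, $d\geq 1$, and $\s (x_i)-\tau (x_i)\equiv h_i\mod \gm^{d+2}$, where the $h_i$ are homogeneous of degree $d+1$. Write $\sum h_i\der_i=\sum_b\xi_{b,c_b}$. Then
$$\CJ_b(\s )-\CJ_b(\tau )=(b/g(b))\cdot c_b$$
for each positive $b$ of degree $d$.
\end{lemma}

{\it Proof}. Only the summands of (\ref{Jb}) with $|\alpha_i|=d+1$ for some $i$ can contribute to the difference. In a nonzero summand of this kind, $|\alpha_j|=1$ for $j\neq i$, and so $\alpha_j=e_j$, because the linear parts are the identity. Then $\alpha_i=b-\one +e_i$ and the determinant equals $b_i$. The coefficient of $x^{\alpha_i}$ in $h_i$ is the $i$th coordinate of $c_b$. $\Box$


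\section{The flux and the flux ascents $T_N$}\label{FLUX}

In this section, $K=\Z [t]$ and $n\geq 3$. The letters $i,j,l$ denote {\em distinct} indices. The aim is to find all symbols of the groups $T_N$ (Theorem \ref{ascents}).

{\bf Two sets of generators for the lattice $g(b)S_b$}. For $b\in \Z^n$, put
$$\kappa_{ij}(b):=b_je_i-b_ie_j,\;\;\;\; w_{ijl}(b):=(b_i-b_j)\kappa_{li}(b)-\kappa_{ij}(b).$$
Since $\kappa_{li}(b-e_l)=\kappa_{li}(b)+e_i$, we have
\begin{equation}\label{wc}
w_{ijl}(b)=(b_i-b_j)c-c_l(e_i-e_j)\;\;\; {\rm for}\;\; c=\kappa_{li}(b-e_l).
\end{equation}

\begin{lemma}\label{lattice}
Let $b$ be positive. Then
\begin{enumerate}
\item the vectors $\kappa_{ij}(b)$ generate the group $g(b)S_b$, and
\item so do the vectors $w_{ijl}(b)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Clearly, $\kappa_{ij}(b)\in g(b)S_b$. Choose $u\in \Z^n$ with $u\cdot b=g(b)$. For $c\in S_b$,
$$\sum_{i\neq j}c_iu_j\kappa_{ij}(b)=(u\cdot b)c-(c\cdot b)u=g(b)c.$$

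2. Otherwise there are a prime $p$ and a nonzero homomorphism $g(b)S_b\to \F_p$ that kills all the $w_{ijl}(b)$. Let $k_{ij}=-k_{ji}$ be the image of $\kappa_{ij}(b)$. The vectors $w_{ijl}(b)$ and $w_{jil}(b)$ give
$$k_{ij}=(b_i-b_j)k_{li}=(b_i-b_j)k_{lj}.$$
So $k_{ij}\neq 0$ implies that $b_i\not\equiv b_j\mod p$ and $k_{li}=k_{lj}\neq 0$. By statement 1, we may assume that $k_{12}\neq 0$. Apply the implication in turn to $k_{12}$, $k_{31}$ and $k_{23}$. We find that $b_1,b_2,b_3$ are distinct modulo $p$, and that $k_{31}=k_{32}$, $k_{23}=k_{21}$ and $k_{12}=k_{13}$. Thus $k_{12}=k_{13}=k_{23}=-k_{12}$, and so $p=2$. But there are only two residues modulo $2$, a contradiction. $\Box$

{\bf The cohomology group $H$}. We use differential forms in $\dd x_1,\ldots ,\dd x_n$ with coefficients in $\hP$; the differential $\dd$ is $K$-linear. Let $\omega =\dd x_1\wedge \cdots \wedge \dd x_n$. We identify a vector field $\xi$ with the $(n-1)$-form $\iota_\xi \omega$. The closed forms are then the divergence free fields, and the exact forms are the sums of the fields
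$$D_{ij}(f):=\der_j(f)\der_i-\der_i(f)\der_j,\;\;\; f\in \hP .$$
Let $H$ be the group of closed $(n-1)$-forms modulo the exact ones, and let $[\xi ]$ be the class of $\xi$. Note that $D_{ij}(x^\alpha )=\xi_{b,\kappa_{ij}(b)}$ for $b=\alpha +\one -e_i-e_j$. For positive $b$, all pairs $(i,j)$ occur here. If $b_i=0$, we obtain the vectors $\pm b_je_i$, $j\neq i$. In both cases (use Lemma \ref{lattice}.(1) in the first), $\xi_{b,c}$ is exact iff $c\in g(b)S_b\otimes K$. Therefore,
\begin{equation}\label{Hb}
H=\prod_bH_b,\;\;\;\; H_b\simeq (S_b/g(b)S_b)\otimes K.
\end{equation}
Let $H_{>d}$ be the product of the $H_b$ over the weights of degree greater than $d$.

{\bf The flux}. Let $G$ be the group of continuous $K$-automorphisms of $\hP$ that preserve $\gm$ and have Jacobian $1$. It acts on forms, commutes with $\dd$ and fixes $\omega$. Since $\dd f\wedge \iota_\xi \omega =\xi (f)\omega$, its action on $(n-1)$-forms is the action $\xi \mapsto \s \xi \s^{-1}$ on fields. So $G$ acts on $H$, and
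\begin{equation}\label{unip}
(\s -1)H_{>d-1}\subseteq H_{>d}\;\;\; {\rm for}\;\; \s \in G\cap \G .
\end{equation}
Let $\eta_i$ be the form that corresponds to $x_i\der_i$. Then $\dd \eta_i=\omega$, and $\eta_i-\eta_j=D_{ij}(x_ix_j)$ is exact. Hence the {\em flux}
$$\CF :G\to H,\;\;\; \s \mapsto [\s (\eta_i)-\eta_i],$$
is well defined and does not depend on $i$. It is a crossed homomorphism:
\begin{equation}\label{cocycle}
\CF (\s \tau )=\CF (\s )+\s \CF (\tau ),\;\;\;\; \CF (\s^{-1})=-\s^{-1}\CF (\s ).
\end{equation}

The limits of tame automorphisms that lie in $\G$ form the subgroup
$$T:=\bigcap_{d\geq 1}(\TAut_K(P_n)\cap \G )\, \G^d$$
of $G$. By (\ref{cocycle}), the sets
$$T_N:=\{ \s \in T\, |\, N\CF (\s )=0\} ,\;\;\; N\geq 1,$$
are subgroups of $T$, and $T_{N'}\subseteq T_N$ if $N'$ divides $N$. We call them the {\bf flux ascents}. Their symbols form the additive groups
$$M_{N,d}:=\gr_d(T_N\cap \G^d),\;\;\; d\geq 1.$$

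\begin{lemma}\label{flux}
\begin{enumerate}
\item If $\s \in G\cap \G^d$, then $\gr_d(\s )$ is divergence free and $\CF (\s )\equiv [\gr_d(\s )]\mod H_{>d}$.
\item The flux of an elementary automorphism $x_i\mapsto x_i+u$, $u\in \gm$, is $[u\der_i]$.
\item For $\lambda \in K$, the automorphism
$$\rho_{ijl}(\lambda ):\; x_i\mapsto x_i(1+\lambda x_l),\;\; x_j\mapsto x_j(1+\lambda x_l)^{-1}$$
belongs to $T_1$. Its symbol in degree $1$ is $\lambda \theta_{ijl}$, where $\theta_{ijl}:=x_l(x_i\der_i-x_j\der_j)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The field $\xi =\gr_d(\s )$ is divergence free since $\CJ (\s )=1$. Up to terms of degree greater than $d$, the form $\s (\eta_1)-\eta_1$ is the Lie derivative $L_\xi \eta_1=\iota_\xi \omega +\dd \iota_\xi \eta_1$.

2. The form $\eta_i=x_i\iota_{\der_i}\omega$ does not contain $\dd x_i$, so it changes by $u\iota_{\der_i}\omega$.

3. Let $u=1+\lambda x_l$. In terms of elementary $2\times 2$ matrices,
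$${\rm diag}(u,u^{-1})=E_{12}(u)E_{21}(-u^{-1})E_{12}(u-1)E_{21}(1)E_{12}(-1).$$
Replace $u^{-1}\in K[[x_l]]$ on the right by its truncations, and apply the resulting matrices to the pair $(x_i,x_j)$. This gives tame automorphisms that converge to $\rho =\rho_{ijl}(\lambda )$. So $\rho \in T$. Further, $\rho (x_i)=ux_i$ and $\rho (\dd x_j\wedge \dd x_l)=u^{-1}\dd x_j\wedge \dd x_l$. Hence $\rho (\eta_i)=\eta_i$. $\Box$

{\bf The symbols of the group $T_1$}.

\begin{proposition}\label{first}
Every exact field of degree $d\geq 1$ belongs to $M_{1,d}$.
\end{proposition}

{\it Proof}. It is enough to consider exact fields of a single weight $b$. If $b$ is not positive, then such a field is the symbol of an elementary automorphism, which lies in $T_1$ by Lemma \ref{flux}.(2). For positive $b$ we use induction on $d$. Below, $\lambda$ is an arbitrary element of $K$.

Let $d=1$, so that $b=\one +e_l$ for some $l$. The group $S_b$ is generated by the vectors $e_i-e_j$ and $e_l-e_i-e_j$. The fields $\lambda \xi_{b,e_i-e_j}=\lambda \theta_{ijl}$ lie in $M_{1,1}$ by Lemma \ref{flux}.(3). The linear automorphism $\mu :x_j\mapsto x_j+x_l$ has zero flux, since $x_l\der_j=D_{ji}(x_ix_l)$. So it normalizes $T_1$, and conjugation by $\mu$ preserves $M_{1,1}$. Evaluation at the variables shows that
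$$\mu \theta_{lij}\mu^{-1}=\theta_{lij}+\xi_{b,e_l-e_i-e_j}-x_l^2\der_j.$$
The field $\lambda x_l^2\der_j=D_{ji}(\lambda x_ix_l^2)$ is exact and its weight is not positive, so it lies in $M_{1,1}$. Therefore, $\lambda \xi_{b,e_l-e_i-e_j}\in M_{1,1}$.

Let $d\geq 2$ and $c=\kappa_{li}(b-e_l)$. The field $\lambda \xi_{b-e_l,c}$ is exact, so it lies in $M_{1,d-1}$ by induction. By (\ref{comm}) and (\ref{wc}), the group $M_{1,d}$ contains
$$[\theta_{ijl},\lambda \xi_{b-e_l,c}]=\lambda \xi_{b,\, (b_i-b_j)c-c_l(e_i-e_j)}=\lambda \xi_{b,w_{ijl}(b)}.$$
Lemma \ref{lattice}.(2) finishes the proof. $\Box$

{\bf Passing from $T_{N/p}$ to $T_N$}. The bracket of two divergence free fields is exact, so (\ref{comm}) produces no further symbols. Instead, we conjugate $\rho_{ijl}(1)$ and read off a term of the flux that lies $N$ degrees above the symbol of the conjugating element. The next lemma computes this term.

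\begin{lemma}\label{jump}
Let $N>1$ be a power of a prime $p$, $N'=N/p$ and $\rho =\rho_{ijl}(1)$. Let $\xi =\xi_{b,c}$ be a divergence free field with $N[\xi ]=0$.
\begin{enumerate}
\item If $N$ does not divide $g(b)$, then $N'[\xi ]=0$.
\item If $b=Na$, $a\in \N^n$, and $e$ is the degree of $b$, then
$$N'(\rho -1)[\xi ]\equiv N'u[\xi_{b+Ne_l,c'}]\mod H_{>e+N},$$
where $c'=(a_i-a_j)c-c_l(e_i-e_j)$ and $u$ is an integer prime to $p$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. By (\ref{Hb}), the class $[\xi ]$ is killed by $\gcd (N,g(b))$, which divides $N'$.

2. The automorphism $\rho$ commutes with $x_k\der_k$ for $k\neq l$, and
$$\rho (x_l\der_l)\rho^{-1}=x_l\der_l-(1+x_l)^{-1}\theta_{ijl}.$$
Also, $\rho (x^{b-\one})=x^{b-\one}(1+x_l)^\delta$, where $\delta =b_i-b_j$. Hence
$$\rho \xi \rho^{-1}-\xi =\sum_{s\geq 1}\xi_{b+se_l,c^{(s)}},\;\;\;\; c^{(s)}=\binom{\delta}{s}c-\binom{\delta -1}{s-1}c_l(e_i-e_j).$$
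The summands have distinct weights, so each of them is divergence free and its class is killed by $N$. If $s<N$, then $N$ does not divide $g(b+se_l)$, and the class is killed by $N'$, by statement 1. For $s=N$, put
$$u=\binom{\delta -1}{N-1}=\prod_{k=1}^{N-1}\frac{\delta -k}{k}.$$
Since $N$ divides $\delta$, the integers $\delta -k$ and $k$ have the same $p$-adic valuation for $0<k<N$. So $u$ is prime to $p$. Finally, $\binom{\delta}{N}=(a_i-a_j)u$, and so $c^{(N)}=uc'$. $\Box$

\begin{theorem}\label{ascents}
Let $K=\Z [t]$ and $n\geq 3$. For all $N,d\geq 1$, the group $M_{N,d}$ consists of the divergence free fields $\xi$ of degree $d$ such that $N[\xi ]=0$.
\end{theorem}

{\it Proof}. Elements of $M_{N,d}$ have these properties by Lemma \ref{flux}.(1). Conversely, let $N[\xi ]=0$. The case $N=1$ is Proposition \ref{first}. If $N$ is a product of pairwise coprime prime powers $N_s$, then $\xi$ is an integer combination of the fields $(N/N_s)\xi$, and $N_s$ kills the class of $(N/N_s)\xi$. So we may assume that $N>1$ is a power of a prime $p$, and that the theorem holds for $N'=N/p$ in all degrees. We use induction on $d$.

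{\it Step 1: reduction to special fields}. We may assume that $\xi =\xi_{b,c}$. If $b$ is not positive, use Lemma \ref{flux}.(2). If $N$ does not divide $g(b)$, then $\xi \in M_{N',d}\subseteq M_{N,d}$ by Lemma \ref{jump}.(1). So let $b=Na$ with $a$ positive. As $K$ has no $\Z$-torsion, the equality $N[\xi ]=0$ means that $c\in g(a)S_a\otimes K$. By Lemma \ref{lattice}.(2), we may assume that
$$c=\lambda w_{ijl}(a),\;\;\; \lambda \in K.$$

{\it Step 2: there are $\g \in T_N$ and an integer $u$ prime to $p$ such that}
\begin{equation}\label{target}
N'\CF (\g )\equiv N'u[\xi ]\mod H_{>d}.
\end{equation}
Put $b^0=N(a-e_l)$, $c^0=\lambda \kappa_{li}(a-e_l)$ and $\xi^0=\xi_{b^0,c^0}$. Then $Nc^0=\lambda \kappa_{li}(b^0)$, so $N[\xi^0]=0$. The degree of $\xi^0$ is
$$d-N\geq N(n-1)-n\geq n-2\geq 1.$$
By induction on $d$, the field $\xi^0$ is the symbol of some $\s \in T_N\cap \G^{d-N}$. Let $\rho =\rho_{ijl}(1)$ and $\g =\s^{-1}\rho \s \in T_N$. Since $\CF (\rho )=0$, (\ref{cocycle}) gives
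$$\CF (\g )=\s^{-1}(\rho -1)\CF (\s ).$$
The class $\CF (\s )$ is the sum of $[\xi^0]$ and of weight components of degree greater than $d-N$, each of which is killed by $N$. By Lemma \ref{jump}, the operator $N'(\rho -1)$ maps these components into $H_{>d}$. By the same lemma and (\ref{wc}), it maps $[\xi^0]$ to $N'u[\xi ]$ modulo $H_{>d}$. Now (\ref{target}) follows from (\ref{unip}).

{\it Step 3: one can choose $\g$ in $\G^d$}. By (\ref{cocycle}), $N'\CF (\g \tau )=N'\CF (\g )$ for all $\tau \in T_{N'}$. Suppose that $\g \in \G^e$, where $1\leq e<d$, and let $\zeta =\gr_e(\g )$. Comparing (\ref{target}) with Lemma \ref{flux}.(1) in degree $e$, we get $N'[\zeta ]=0$. By the theorem for $N'$, the field $-\zeta$ is the symbol of some $\tau \in T_{N'}\cap \G^e$. Then $\g \tau$ lies in $T_N\cap \G^{e+1}$ and still satisfies (\ref{target}). After at most $d-1$ such corrections, $\g \in \G^d$.

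{\it Step 4}. Let $\zeta =\gr_d(\g )\in M_{N,d}$. By (\ref{target}) and Lemma \ref{flux}.(1), $N'[u\xi -\zeta ]=0$. So $u\xi -\zeta \in M_{N',d}$, and hence $u\xi \in M_{N,d}$. Also, $p\xi \in M_{N',d}\subseteq M_{N,d}$. Since $u$ and $p$ are coprime, $\xi \in M_{N,d}$. $\Box$


\section{The closure of the tame group and the dimensions of its jet groups}\label{CLOS}

In this section, $K$ is again an arbitrary ring. Theorem \ref{ascents} is specialized to $K$, and the closure of the tame group is found.

\begin{lemma}\label{symbols}
Let $n\geq 3$, $d\geq 1$ and $\xi =\sum_b\xi_{b,c_b}$, where $b$ runs through the weights of degree $d$ and $c_b\in S_b\otimes K$. Then $\xi =\gr_d(\g )$ for some tame automorphism $\g \in \G^d$.
\end{lemma}

{\it Proof}. By additivity, we may assume that $\xi =\lambda \xi_{b,c}$ with $\lambda \in K$ and $c\in S_b$. Over $\Z [t]$, the class of $t\xi_{b,c}$ is killed by $g(b)$. By Theorem \ref{ascents}, this field is the symbol of an element of $T\cap \G^d$. A tame automorphism that agrees with this element modulo $\gm^{d+2}$ has the same symbol. Substitute $\lambda$ for $t$. $\Box$

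\begin{theorem}\label{closure}
Let $K$ be any ring and $n\geq 3$. A tuple $f\in \hP^{\, n}$ is a limit of tame automorphisms iff it satisfies {\rm (\ref{DJ})}.
\end{theorem}

{\it Proof}. The condition is necessary by Lemma \ref{basic}.(3). Suppose that it holds. Then $f=A\s +a$ for some $A\in \GL_n(K)$, $a\in K^n$ and $\s \in \G$, and $\s$ satisfies (\ref{DJ}) by Lemma \ref{basic}.(2). If a tuple $\tau$ is tame, then so is $A\tau +a$. Hence it suffices to find tame automorphisms $\tau_d\in \G$ such that $\tau_d\equiv \s \mod \gm^{d+1}$.

Let $\tau_1$ be the identity. Given $\tau_d$, let $h_i$ be the component of degree $d+1$ of $\s (x_i)-\tau_d(x_i)$, and write $\sum h_i\der_i=\sum_b\xi_{b,c_b}$. Both $\s$ and $\tau_d$ satisfy (\ref{DJ}). By Lemma \ref{linear} and (\ref{SbK}), $c_b\in S_b\otimes K$ for positive $b$. For the other weights this is automatic. Let $\g \in \G^d$ be a tame automorphism with symbol $\sum h_i\der_i$ (Lemma \ref{symbols}), and put $\tau_{d+1}=\tau_d\g$. Then
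$$\tau_{d+1}(x_i)\equiv \tau_d(x_i)+h_i\equiv \s (x_i)\mod \gm^{d+2}.\;\;\; \Box$$

{\it Example}. Let $K$ be a field of characteristic $p$ and $n\geq 3$. The endomorphisms
$$f:x_1\mapsto x_1+x_1^p(x_2\cdots x_n)^{p-1}\;\;\; {\rm and}\;\;\; f':x_1\mapsto x_1-x_1^p$$
have Jacobian $1$. Since $\CJ_{(p,\ldots ,p)}(f)=1$, the first is not a limit of tame automorphisms. The second satisfies (\ref{DJ}), since $\CJ_{(p,1,\ldots ,1)}(f')=-p=0$. So $f'$ is a limit of automorphisms, although it is not invertible. This gives a negative answer, in every positive characteristic, to the version of the Jacobian conjecture proposed in \cite[Section 3.2]{KYE}.

{\bf The group $\Sigma$ and its jet groups}. Let $n\geq 3$, and let $\Sigma$ be the set of elements of $\G$ that satisfy (\ref{DJ}). By Theorem \ref{closure}, it is the closure of $\TAut_K(P_n)\cap \G$, and so it is a group. Let $C$ be the polynomial ring over $\Z$ in the coefficients $f_{i,\alpha}$, $|\alpha |\geq 2$, of the generic element $f$ of $\G$.

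\begin{corollary}\label{dim}
Let $n\geq 3$.
\begin{enumerate}
\item For $m\geq 1$, the group $\Sigma /(\Sigma \cap \G^m)$ of $m$-jets is an affine space over $K$ of dimension
$$n\binom{n+m}{n}-\binom{n+m-1}{n}-n^2-n+1.$$
\item Let $I$ be the ideal of $C\otimes \Q$ generated by the coefficients of $\CJ (f)-1$. Then $C\cap \sqrt{I}$ is generated by the $\CJ_b(f)$, $b\neq \one$.
\end{enumerate}
\end{corollary}

{\it Proof}. By Lemma \ref{linear}, $\CJ_b(f)$ is the sum of a primitive integral linear form in the $n$ coefficients of weight $b$ and a polynomial in coefficients of smaller degree. After a unimodular linear change in each weight, the equation $\CJ_b(f)=0$ therefore eliminates exactly one variable. There are $n(\binom{n+m}{n}-n-1)$ coefficients with $2\leq |\alpha |\leq m$, and $\binom{n+m-1}{n}-1$ positive weights of degrees $1,\ldots ,m-1$. This proves statement 1.

It also shows that the quotient of $C$ by the ideal $I'=(\CJ_b(f)\, |\, b\neq \one )$ is a polynomial ring over $\Z$. By (\ref{Jsum}), $I=I'\otimes \Q$. So $I$ is prime and $C\cap I=I'$. $\Box$


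\section{The divided Jacobians of a polynomial automorphism}\label{AUT}

In this section, it is proved that every automorphism over a reduced ring satisfies (\ref{DJ}). Sections \ref{FLUX} and \ref{CLOS} are not used in the proof.

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W$ be its ring of Witt vectors. Let $V$ be the localization of $W[x]=W[x_1,\ldots ,x_n]$ at the prime ideal $(p)$. It is a discrete valuation ring with residue field $L=k(x_1,\ldots ,x_n)$. A bar denotes reduction modulo $p$. Differentials of $W$-algebras are taken over $W$, so that $\Omega^n_V=V\omega$, where $\omega =\dd x_1\wedge \cdots \wedge \dd x_n$.

{\bf Divisorial valuations and charts}. A valuation $v$ of $L/k$ with value group $\Z$ is {\em divisorial} if its residue field has transcendence degree $n-1$ over $k$. Let $\OO_v$ be its ring. Suppose that $\OO_v$ dominates the local ring $Q$ of a (not necessarily closed) point of a smooth variety with function field $L$. Let $z_1,\ldots ,z_h$ be a regular system of parameters of $Q$ in which $z_1$ has the least value. The localization of $Q[z_2/z_1,\ldots ,z_h/z_1]$ at the centre of $v$ is the {\em quadratic transform} of $Q$ along $v$. We use the following theorem of Zariski and Abhyankar (\cite[Proposition 3]{Abhyankar}; see also \cite[Lemma 2.45]{KM}): {\em if $v$ is divisorial, then finitely many successive quadratic transforms along $v$ lead from $Q$ to $\OO_v$}.

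{\it Definition}. A {\em chart} is a local $W$-subalgebra $R$ of $V$ which is a localization of a smooth $W$-algebra, and such that $pR$ is a prime ideal with $R_{pR}=V$.

For a chart $R$, we have $R\cap pV=pR$, and $\overline{R}=R/pR$ is a regular local ring with fraction field $L$. The module $\Omega^1_R$ is free of rank $n$, and $\Omega^n_R$ is a free submodule of rank $1$ of $V\omega$.

\begin{lemma}\label{chart}
Let $v$ be a divisorial valuation of $L/k$. There are a chart $R$, an element $\pi \in R$ and an integer $\nu$ such that
$$\overline{R}=\OO_v,\;\;\; v(\overline{\pi})=1,\;\;\; \Omega^n_R=R\pi^\nu \omega .$$
\end{lemma}

{\it Proof}. Call a chart $R$ {\em monomial} if $\OO_v$ dominates $\overline{R}$ and there are $z_1,\ldots ,z_h\in R$ such that $\overline{z}_1,\ldots ,\overline{z}_h$ is a regular system of parameters of $\overline{R}$ and
$$\Omega^n_R=Rz_1^{a_1}\cdots z_h^{a_h}\omega \;\;\; \text{for some } a_i\in \Z .$$
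We have to find a monomial chart with $\overline{R}=\OO_v$.

{\it Step 1. Let $R$ be a chart such that $\OO_v$ dominates $\overline{R}$. Suppose that $\dd z_1,\ldots ,\dd z_n$ is a basis of $\Omega^1_R$, where $z_i\in R$, and that $\Omega^n_R$ is generated by $\omega$ times a Laurent monomial in $z_1,\ldots ,z_n$. Then $R$ is monomial.} Indeed, the $z_i$ that are units can be dropped from the monomial. The residues of the others lie in the maximal ideal $\mathfrak{n}$ of $\overline{R}$. They are linearly independent in $\mathfrak{n}/\mathfrak{n}^2$, because their differentials are part of a basis. Complete them to a regular system of parameters, and lift the new parameters to $R$.

{\it Step 2. A monomial chart exists.} For each $i$, choose $z_i\in \{ x_i,x_i^{-1}\}$ with $v(\overline{z}_i)\geq 0$. Localize $W[z_1,\ldots ,z_n]$ at the preimage of the maximal ideal of $\OO_v$, and apply Step 1.

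{\it Step 3. If $R$ is monomial, then the quadratic transform of $\overline{R}$ along $v$ is the reduction of a monomial chart.} Take $z_1,\ldots ,z_h$ as in the definition, with $v(\overline{z}_1)$ least. Since $k$ is perfect, the map $\mathfrak{n}/\mathfrak{n}^2\to \Omega^1_{\overline{R}/k}\otimes \overline{R}/\mathfrak{n}$ is injective. So there are $z_{h+1},\ldots ,z_n\in R$ such that $\dd z_1,\ldots ,\dd z_n$ is a basis of $\Omega^1_R$. Then $R$ is a localization of an \'etale algebra over the polynomial ring $W[z]=W[z_1,\ldots ,z_n]$.

Put $z_j'=z_j/z_1$ for $2\leq j\leq h$, and $z_j'=z_j$ for the other $j$. The ring $R_1=R\otimes_{W[z]}W[z']$ is a localization of an \'etale $W[z']$-algebra. By flatness, $z_1$ is not a zero divisor in $R_1$ or in $R_1/pR_1$. Since $R_1[z_1^{-1}]=R[z_1^{-1}]$, it follows that
$$R_1=R[z_2',\ldots ,z_h']\subseteq V,\;\;\;\; R_1/pR_1=\overline{R}[\overline{z}_2/\overline{z}_1,\ldots ,\overline{z}_h/\overline{z}_1]\subseteq \OO_v.$$
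Let $R'$ be the localization of $R_1$ at the preimage of the maximal ideal of $\OO_v$. It is a chart, and its reduction is the quadratic transform of $\overline{R}$. The $\dd z_j'$ form a basis of $\Omega^1_{R'}$, and
$$\dd z_1'\wedge \cdots \wedge \dd z_n'=z_1^{1-h}\dd z_1\wedge \cdots \wedge \dd z_n\in R^*z_1^{1-h}z_1^{a_1}\cdots z_h^{a_h}\omega .$$
Each $z_j$ is a monomial in $z_1',\ldots ,z_n'$, so $R'$ is monomial by Step 1.

The lemma follows from Steps 2 and 3 and the theorem of Zariski and Abhyankar. $\Box$

{\bf Rational liftings with Jacobian $1$}. For $r\geq 1$, put $V_r=V/p^rV$. The derivations $\der_i$ act on $V_r$, so the Jacobian of an $n$-tuple of elements of $V_r$ is defined.

\begin{proposition}\label{ratlift}
Let $y=(y_1,\ldots ,y_n)$ be an automorphism of $k[x_1,\ldots ,x_n]$ with $\CJ (y)=1$. For each $r\geq 1$, the tuple $y$ has a lifting to $V_r^n$ with Jacobian $1$.
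\end{proposition}

{\it Proof}. Let $F=k(y_2,\ldots ,y_n)$, so that $L=F(y_1)$, and let $v=-\deg_{y_1}$. This valuation has residue field $F$, so it is divisorial. Take $R$, $\pi$ and $\nu$ from Lemma \ref{chart}. The ring $\OO_v$ is a localization of $k[y_1^{-1},y_2,\ldots ,y_n]$. Hence $\Omega^n_{\OO_v/k}$ is generated by
$$\dd (y_1^{-1})\wedge \dd y_2\wedge \cdots \wedge \dd y_n=-y_1^{-2}\overline{\omega},$$
and so $\nu =2$. Since $\dd (\pi^{-1}R)\subseteq \pi^{-2}\Omega^1_R$, we obtain
\begin{equation}\label{JR}
\CJ (R,R,\ldots ,R)\subseteq \pi^2R,\;\;\;\; \CJ (\pi^{-1}R,R,\ldots ,R)\subseteq R.
\end{equation}

Let $B\subseteq V$ be obtained from $W[x]$ by inverting all polynomials whose residues are nonzero elements of $k[y_2,\ldots ,y_n]$. As $y$ is an automorphism, $B/pB=F[y_1]$. In particular, $B\cap pV=pB$. The ring $B$ is stable under the $\der_i$, so
\begin{equation}\label{JB}
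\CJ (B,\ldots ,B)\subseteq B.
\end{equation}
Let $B_r$ and $R_r$ be the images of $B$ and $R$ in $V_r$. We claim that
\begin{equation}\label{split}
V_r=B_r\oplus \pi R_r.
\end{equation}
For $r=1$ this reads $F(y_1)=F[y_1]\oplus \overline{\pi}\OO_v$, which is division with remainder. So $V=B+\pi R+pV$, and iteration gives $V_r=B_r+\pi R_r$. Suppose that $a\in B$, $a'\in R$ and $a\equiv \pi a'\mod p^rV$. By the case $r=1$, both residues vanish, so $a\in pB$ and $a'\in pR$. Divide by $p$ and use induction on $r$ to get $a\in p^rV$. This proves (\ref{split}).

Lift $y_1$ to $\pi^{-1}R_r$, and lift $y_2,\ldots ,y_n$ to $R_r$. Let $Y_1,\ldots ,Y_n$ be the $B_r$-components of these liftings in (\ref{split}). Since $y_i\in F[y_1]$, the residue of $Y_i$ is still $y_i$. Moreover,
$$Y_1\in B_r\cap \pi^{-1}R_r,\;\;\;\; Y_2,\ldots ,Y_n\in B_r\cap R_r.$$
By (\ref{JR}) and (\ref{JB}), the Jacobian $\CJ (Y)$ lies in the ring $B_r\cap R_r$. The element $\CJ (Y)-1\in pV_r$ is nilpotent, so $U=\CJ (Y)^{-1}$ lies in this ring too. Using (\ref{JR}) and (\ref{JB}) again, and then (\ref{split}), we get
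$$\CJ (U,Y_2,\ldots ,Y_n)\in B_r\cap \pi^2R_r=0.$$
The tuple $(UY_1,Y_2,\ldots ,Y_n)$ lifts $y$, and its Jacobian is
$$U\CJ (Y)+Y_1\CJ (U,Y_2,\ldots ,Y_n)=1.\;\;\; \Box$$

\begin{theorem}\label{autDJ}
Let $K$ be a reduced ring. Then every $K$-automorphism of $P_n$ satisfies {\rm (\ref{DJ})}.
\end{theorem}

{\it Proof}. Let $y$ be an automorphism. By the chain rule, $\CJ (y)$ is a unit of $P_n$, so its constant term $\CJ_\one (y)$ is a unit of $K$. Fix a positive $b\neq \one$. We have to show that $\CJ_b(y)=0$. A reduced ring embeds in a product of algebraically closed fields, so we may assume that $K=k$ is such a field. After rescaling $y_1$, we have $\CJ (y)=1$. In characteristic zero the result now follows from (\ref{Jsum}).

Let $k$ have characteristic $p>0$. Choose $r$ such that $p^r$ does not divide $g(b)$, and put $W_r=W/p^rW$. Let $Y\in V_r^n$ be a lifting of $y$ with Jacobian $1$ (Proposition \ref{ratlift}). Its entries lie in the subring $W_r[x][D^{-1}]$ of $V_r$, for some polynomial $D$ with $\overline{D}\neq 0$.

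Let $a\in k^n$ satisfy $\overline{D}(a)\neq 0$, and lift it to $\widetilde{a}\in W_r^n$. Then $Y(x+\widetilde{a})$ is a tuple of power series over $W_r$ which has Jacobian $1$ and reduces to $y(x+a)$. By (\ref{Jsum}),
$$g(b)\, \CJ_b(Y(x+\widetilde{a}))=0\;\;\; {\rm in}\;\; W_r.$$
Since $g(b)\neq 0$ in $W_r$, the second factor is not a unit. Hence its residue $\CJ_b(y(x+a))$ is zero. But $\CJ_b(y(x+a))$ is a polynomial function of $a\in k^n$, and we have shown that it vanishes on a nonempty Zariski open set. So it vanishes at $a=0$. $\Box$

{\it Remark}. Let $K$ be a finite field of characteristic $p$, and let $\s$ be an endomorphism of $P_n$ with Jacobian $1$. Write $\s (\eta_1)-\eta_1=\sum_b\xi_{b,c_b}$, with the identification of Section \ref{FLUX}. For positive $b\neq \one$ we have $\CJ_b(\s )=(b/g(b))\cdot c_b$; to see this, apply $\dd$ when the coefficients of $\s$ are indeterminates over $\Z$. The Cartier operator sends a closed form $\xi_{b,c}$ to $\xi_{b/p,c^{1/p}}$ if $p$ divides $g(b)$, and to zero otherwise. So (\ref{DJ}) holds iff all the Cartier iterates of $\s (\eta_1)-\eta_1$ are closed, and then they are eventually zero. This is the {\em Cartier-admissibility} of \cite{BS}. Theorem \ref{autDJ} extends it from the tame automorphisms to all automorphisms with Jacobian $1$.


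\section{Density of the tame group, interpolation and lifting}\label{DENS}

In this section, the results of Sections \ref{CLOS} and \ref{AUT} are put together.

\begin{theorem}\label{density}
\begin{enumerate}
\item Let $K$ be a ring and $n\geq 3$. Then $\TAut_K(P_n)$ is dense in $\Aut_K(P_n)$ iff $K$ is reduced. In this case, the closure of either group in $\hP^{\, n}$ is the set of solutions of {\rm (\ref{DJ})}.
\item Over every field, every automorphism of $P_n$ is a limit of tame automorphisms.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. For reduced $K$, combine Theorems \ref{closure} and \ref{autDJ}. Otherwise, take $\varepsilon \in K$ with $\varepsilon \neq 0$ and $\varepsilon^2=0$. The automorphism $x_1\mapsto x_1+\varepsilon x_1x_2$ has Jacobian $1+\varepsilon x_2$. By (\ref{Jsum}) and Lemma \ref{basic}.(3), it is not a limit of tame automorphisms.

2. For $n\geq 3$ this is a case of statement 1. For $n=2$ all automorphisms are tame \cite{vdK}. $\Box$

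{\bf Interpolation at several points}. For $K=\mathbb{C}$, the next corollary is due to Furter \cite{Furter}. In it, automorphisms are viewed as polynomial maps of $K^n$.

\begin{corollary}\label{interp}
Let $K$ be an infinite field, $\s \in \Aut_K(P_n)$, $m\geq 1$, and let $a_1,\ldots ,a_s\in K^n$ be distinct points with maximal ideals $\gm_1,\ldots ,\gm_s$. Then there is a tame automorphism $\tau$ such that $\tau (x_i)\equiv \s (x_i)\mod \gm_j^m$ for all $i$ and $j$.
\end{corollary}

{\it Proof}. Fix distinct $\lambda_1,\ldots ,\lambda_s\in K$. Any $s$ distinct points can be moved to the points $(\lambda_j,0,\ldots ,0)$ by a tame map with Jacobian $1$. Indeed, first make their second coordinates distinct by an element of $\SL_n(K)$. Then use Lagrange interpolation to choose maps $x_1\mapsto x_1+u(x_2)$ and $x_i\mapsto x_i+u_i(x_1)$, $i\geq 2$. So, after composing $\s$ with a tame map, we may assume that $\CJ (\s )=1$ and that $\s$ fixes every $a_j$.

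It now suffices to find, for each $j$, a tame map that agrees to the given order with $\s$ at $a_j$ and with the identity at the other points; $\tau$ is the composition of these $s$ maps. Choose affine coordinates in which $a_j=0$ and all coordinates of the other points are nonzero. By Theorem \ref{density}, $\s$ agrees modulo $\gm^{m+1}$ with a tame map, which then fixes $0$ and has Jacobian $1$. Such a map is a product of elementary maps $x_i\mapsto x_i+u$ with $u(0)=0$. To see this, write it as a word in maps of this kind, translations and matrices ${\rm diag}(\lambda ,1,\ldots ,1)$, and move the factors of the last two kinds to the left.

Choose $q\in K[z]$ such that $q\equiv 1\mod z^m$, and $q\equiv 0\mod (z-\mu )^m$ for every coordinate $\mu$ of each of the other points. Replace each factor $x_i\mapsto x_i+u$ by $x_i\mapsto x_i+uq(x_l)$ for some $l\neq i$. The new product has the required properties. $\Box$

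{\bf Polynomial liftings with Jacobian $1$}. Proposition \ref{ratlift} produced liftings with denominators. The divided Jacobians allow us to remove them.

\begin{corollary}\label{nil}
Let $I$ be the nilradical of a ring $K$. Every automorphism of $(K/I)[x_1,\ldots ,x_n]$ with Jacobian $1$ lifts to an automorphism of $K[x_1,\ldots ,x_n]$ with Jacobian $1$. In particular, this holds for $K=\Z /p^r\Z$ and $K/I=\F_p$.
\end{corollary}

{\it Proof}. Let $f\in P_n^n$ be any lifting. By Theorem \ref{autDJ}, the elements $\CJ_\one (f)-1$ and $\CJ_b(f)$, $b\neq \one$, lie in $I$. For positive $b$, the polynomial $g(b)x^{b-\one}$ is the divergence of a field $\xi_{b,c}$ with $c\in \Z^n$. So (\ref{Jsum}) gives
$$\CJ (f)=1+\dv (\xi )$$
for a polynomial vector field $\xi$ whose coefficients generate a nilpotent ideal $I_0\subseteq I$. Equivalently, $\dd f_1\wedge \cdots \wedge \dd f_n=\dd (\eta_1+\iota_\xi \omega )$.

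Let $\tau$ be the endomorphism $x_i\mapsto x_i-\xi (x_i)$, $i=1,\ldots ,n$. Modulo $I_0^2$,
$$\tau (\eta_1+\iota_\xi \omega )\equiv \eta_1-L_\xi \eta_1+\iota_\xi \omega =\eta_1-\dd \iota_\xi \eta_1.$$
Applying $\dd$, we see that the lifting $(\tau (f_1),\ldots ,\tau (f_n))$ has Jacobian $1+\dv (\xi')$, where the coefficients of $\xi'$ lie in $I_0^2$. Finitely many repetitions give a lifting with Jacobian $1$. It is an automorphism, since an endomorphism of $P_n$ that is invertible modulo the nilradical is invertible. $\Box$


\begin{thebibliography}{99}

\bibitem{Abhyankar} S. Abhyankar, On the valuations centered in a local domain, {\em Amer. J. Math.} {\bf 78} (1956), 321--348.

\bibitem{Anick} D. J. Anick, Limits of tame automorphisms of $k[x_1,\ldots ,x_N]$, {\em J. Algebra} {\bf 82} (1983), 459--468.

\bibitem{BS} S. Bara\'nczuk and T. \'Slusarski, Iterated Cartier flux and non-finite generation of tame polynomial automorphism groups over finite fields, arXiv:2608.24638.

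\bibitem{Bavula} V. V. Bavula, The Jacobian map, the Jacobian group and the group of automorphisms of the Grassmann algebra, arXiv preprint, March 2007.

\bibitem{DLM} R. D\'{\i}az, G. Lucchini Arteche and G. Manzano-Flores, The structure of automorphism groups of zero-dimensional monomial algebras, arXiv:2609.13741.

\bibitem{Furter} J.-P. Furter, Jet groups, {\em J. Algebra} {\bf 315} (2007), 720--737.

\bibitem{Ishii} S. Ishii, Liftings of ideals in positive characteristic to those in characteristic zero: surface case, arXiv:2506.23533.

\bibitem{KYE} A. Kanel-Belov, J.-T. Yu and A. Elishev, On the tame automorphism approximation, augmentation topology of automorphism groups and Ind-schemes, and automorphisms of tame automorphism groups, arXiv:1712.01490; see also arXiv:1207.2045.

\bibitem{KM} J. Koll\'ar and S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

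\bibitem{vdK} W. van der Kulk, On polynomial rings in two variables, {\em Nieuw Arch. Wiskunde (3)} {\bf 1} (1953), 33--41.

\bibitem{Kuroda} S. Kuroda, Nagata's conjecture on a polynomial automorphism in positive characteristic, arXiv:2609.14611.

\bibitem{MR} S. Maubach and A. Rauf, A new formulation of the Jacobian Conjecture in characteristic $p$, {\em Colloq. Math.} {\bf 146} (2017), no. 1; arXiv:1507.02946.

\bibitem{SU} I. P. Shestakov and U. U. Umirbaev, The tame and the wild automorphisms of polynomial rings in three variables, {\em J. Amer. Math. Soc.} {\bf 17} (2004), 197--227.

\end{thebibliography}

\end{document}
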